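\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rank}{Rank}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\isom}{\simeq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corr}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sandpile groups of random regular graphs]{A short proof of the limit theorems for sandpile groups of random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


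\begin{abstract}
M\'esz\'aros determined the limiting joint distribution of finitely many Sylow subgroups of the sandpile group of a random $d$-regular graph, both in a directed and in an undirected model. We give a short proof of these theorems, for all $d\ge3$ and all primes. It rests on one estimate for the third powers of the Fourier coefficients of a randomly permuted vector.

The undirected model is reduced to the same estimate over a larger group, and the exceptional law at the prime $2$ for even $d$ is deduced from the law for $d=3$. We also obtain the error term $O(n^{-1/2})$ for the surjective moments, uniformly in $d$.
\end{abstract}

\maketitle

\section{Introduction}

We consider two random multigraphs on the vertex set $[n]=\{1,\dots,n\}$, both of degree $d\ge3$. The directed graph $D_n$ has adjacency matrix $A_n$, a sum of $d$ independent uniform permutation matrices. For even $n$, the undirected graph $H_n$ has adjacency matrix $C_n$, the sum of the adjacency matrices of $d$ independent uniform perfect matchings. In every statement about $H_n$, the number $n$ is even.

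Remove the last row and the last column from $A_n-dI$ or from $C_n-dI$, and call the result $\Delta_n$. The \emph{sandpile group} $\Gamma_n$ of the graph is the quotient of $\Z^{n-1}$ by the span of the rows of $\Delta_n$. By its $p$-Sylow subgroup we mean $\Gamma_n\otimes\Z_p$.\footnote{This is the usual Sylow subgroup when $\Gamma_n$ is finite, that is, when the graph is connected. By Remark \ref{finite}, this has probability $1-o(1)$, so the convention does not affect the limits.} For a finitely generated abelian group $\Gamma$, we write $\Rank_2(\Gamma)=\dim_{\F_2}\Gamma/2\Gamma$. For a finite abelian $p$-group $G$, we put
\begin{align*}
\mu_p(G)&=\frac1{|\Aut(G)|}\prod_{j\ge1}(1-p^{-j}),\\
\mu_p^S(G)&=\frac{|\{\text{symmetric, bilinear, perfect }\phi:G\times G\to\mathbb{C}^*\}|}{|G|\,|\Aut(G)|}\prod_{j\ge0}(1-p^{-2j-1}).
\end{align*}

Fix distinct primes $p_1,\dots,p_s$ and a finite abelian $p_i$-group $G_i$ for each $i$. Let $\Gamma_{n,i}$ denote the $p_i$-Sylow subgroup of $\Gamma_n$. The purpose of this paper is to reprove the two main theorems of M\'esz\'aros \cite{mesz}.

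\begin{theorem}[M\'esz\'aros]\label{mainD}
The sandpile group of $D_n$ satisfies
\[\lim_{n\to\infty}\P\left(\bigoplus_{i=1}^s\Gamma_{n,i}\isom\bigoplus_{i=1}^sG_i\right)=\prod_{i=1}^s\mu_{p_i}(G_i).\]
\end{theorem}

\begin{theorem}[M\'esz\'aros]\label{mainU}
If $d$ is odd, or if all the $p_i$ are odd, then the sandpile group of $H_n$ satisfies
\begin{equation}\label{oddlaw}
\lim_{n\to\infty}\P\left(\bigoplus_{i=1}^s\Gamma_{n,i}\isom\bigoplus_{i=1}^sG_i\right)=\prod_{i=1}^s\mu^S_{p_i}(G_i).
\end{equation}
If $d$ is even, then $\Rank_2(\Gamma_n)$ is always odd. If in addition $p_1=2$ and $\Rank_2(G_1)$ is odd, then
\begin{equation}\label{evenlaw}
\lim_{n\to\infty}\P\left(\bigoplus_{i=1}^s\Gamma_{n,i}\isom\bigoplus_{i=1}^sG_i\right)=2^{\Rank_2(G_1)}\prod_{i=1}^s\mu^S_{p_i}(G_i).
\end{equation}
\end{theorem}

The law $\mu_p$ is due to Cohen and Lenstra \cite{cl}. The law $\mu_p^S$ was proposed for sandpile groups in \cite{clp,cklpw}, and Wood \cite{wood} proved that it governs dense Erd\H{o}s--R\'enyi graphs. Like \cite{wood} and \cite{mesz}, we reach the distribution through the \emph{surjective moments} $\E|\Sur(\Gamma_n,V)|$, where $\Sur(\Gamma_n,V)$ is the set of surjective homomorphisms onto a finite abelian group $V$. Throughout the paper, implicit constants depend on $V$ only. In particular, they do not depend on $d$.

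\begin{theorem}\label{moments}
For every finite abelian group $V$, we have
\[
\E|\Sur(\Gamma_n,V)|=O(n^{-1/2})+
\begin{cases}
1&\text{for }D_n,\\
|\wedge^2V|&\text{for }H_n\text{ with }d\text{ odd},\\
2^{\Rank_2(V)}|\wedge^2V|&\text{for }H_n\text{ with }d\text{ even}.
\end{cases}
\]
\end{theorem}

Here $\wedge^2V=(V\otimes V)/\langle v\otimes v\mid v\in V\rangle$.

The moments in turn come from a mixing theorem for $A_nq$ and $C_nq$, where $q\in V^n$. Adding a constant to all the entries of $q$ merely translates these random vectors, so we restrict our attention to
\[\cQ_n=\{q\in V^n\mid q_n=0\}.\]
Let $V_q$ be the subgroup generated by the entries of $q$, and let $\Sigma(q)=\sum_iq_i$. For an abelian group $W$, let $I_2(W)=\langle a\otimes b+b\otimes a\mid a,b\in W\rangle\le W\otimes W$. For an integer $h$, define
\begin{align*}
R(q,h)&=\{r\in V_q^n\mid\Sigma(r)=h\Sigma(q)\},\\
R^S(q,h)&=\Big\{r\in R(q,h)\ \Big|\ \sum_iq_i\otimes r_i\in I_2(V_q)\Big\},
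\end{align*}
where the tensors are formed in $V_q\otimes V_q$. Clearly $A_nq\in R(q,d)$. Each edge $\{i,j\}$ of $H_n$ contributes $q_i\otimes q_j+q_j\otimes q_i$ to $\sum_iq_i\otimes(C_nq)_i$, so $C_nq\in R^S(q,d)$. For a random element $Z$ of a finite set $R$, let
\[d_\infty(Z,R)=\max_{r\in R}\left|\P(Z=r)-|R|^{-1}\right|.\]

\begin{theorem}\label{mixD}
We have $\sum_{q\in\cQ_n}d_\infty(A_nq,R(q,d))=O(n^{-1/2})$.
\end{theorem}

\begin{theorem}\label{mixU}
We have $\sum_{q\in\cQ_n}d_\infty(C_nq,R^S(q,d))=O(n^{-1/2})$.
\end{theorem}

With $o(1)$ in place of $O(n^{-1/2})$, the last three statements are Theorems 1.3--1.6 of \cite{mesz}, apart from a small correction explained in Remark \ref{correction}. Since our bounds are uniform in $d$, the proofs of Theorems \ref{mainD} and \ref{mainU} also work if $d$ varies with $n$, with fixed parity in the undirected case.

The plan of passing from mixing to moments, and from moments to distributions, is that of \cite{mesz}. The difficulty there lies in three places, and we treat each of them differently.

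First, the directed mixing theorem is proved in \cite{mesz} by a local limit theorem for typical vectors, together with separate arguments for three kinds of non-typical vectors. These use the integral Farkas lemma, Hilbert bases of cones and an induction on $|V|$. We apply the Fourier transform on $V^n$, after which only a single random permutation is left to study. Parseval's identity and two elementary estimates then suffice.

Second, the undirected model requires in \cite{mesz} a new version of each of these steps, as well as entropy inequalities. We obtain it by applying the estimate for permutations to the product of $V$ and its dual group.

Third, for even $d$ the moments are too large for Wood's theorem on the moment problem. In fact they do not determine the distribution, see Fulman, Kaplan, Singhal and Warnaar \cite{fksw}. The idea of supplementing moments by the parity of the rank goes back to Heath-Brown \cite{hb}. In \cite{mesz}, Wood's theorem is reproved under a parity condition, and the limit law is then computed in an auxiliary $2$-adic matrix model. We use Wood's theorem as it stands, and compare even $d$ directly with $d=3$.

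We are not aware of another proof of Theorems \ref{mainD} and \ref{mainU}. The closest related work is that of Huang \cite{huang}, who computed the expected number of null vectors over $\F_p$ of the adjacency matrix in the configuration model, using a local central limit theorem and a large deviation estimate. Nguyen and Wood \cite{nw} studied the cokernels of $A_n$ and $C_n$, taking the mixing theorems of \cite{mesz} as their input.

Several of our tools are familiar. Wood \cite{wood,wood2} computes moments by Fourier expansion for matrices with independent entries. Bounding a sum of cubes by Parseval's identity and a uniform estimate is the usual treatment of the minor arcs in ternary additive problems. Lemma \ref{far} is a simple bound on a permanent; general bounds of this kind were proved by Roos \cite{roos}. Unique neighbors are a standard device for expander codes \cite{ss}. Generating a matching from a random bisection is used for a concentration bound in \cite[Lemma 10.3]{mesz}, and dividing a group by a random element goes back to \cite{cl}. The only results that we quote without proof, apart from textbook facts, are Theorem \ref{woodthm} and Corollary \ref{woodcor}. They concern the moment problem for general random groups, and \cite{mesz} quotes them too.

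\medskip

\noindent\textbf{The structure of the paper}

Section \ref{prelim} sets up the Fourier transform and states the key estimate. Section \ref{aligned} proves it and deduces Theorem \ref{mixD}. In Section \ref{sandpile}, we finish the directed model. The undirected model is treated in Section \ref{matching}, except for the prime $2$ when $d$ is even, which is the subject of Section \ref{even}. Section \ref{bounding} contains the proof of a routine expansion bound used in Section \ref{aligned}.

\section{Preliminaries}\label{prelim}

Let $\hat V=\Hom(V,\mathbb{R}/\Z)$ and $\ee(t)=\exp(2\pi\sqrt{-1}\,t)$. The annihilator $W^\perp\le\hat V$ of a subgroup $W\le V$ satisfies $|W||W^\perp|=|V|$ and $(W^\perp)^\perp=W$. We identify $\hat V^n$ with the dual of $V^n$ by setting $\xi\cdot r=\sum_i\xi_i(r_i)$.

\begin{lemma}\label{inversion}
Let $Z$ be a random element of a coset $R$ of a subgroup $N\le V^n$. Then
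\[d_\infty(Z,R)\le|V|^{-n}\sum_{\xi\in\hat V^n\setminus N^\perp}|\E\,\ee(\xi\cdot Z)|.\]
\end{lemma}
\begin{proof}
For $r\in R$, we have $\P(Z=r)=|V|^{-n}\sum_\xi\E\,\ee(\xi\cdot(Z-r))$. Every term with $\xi\in N^\perp$ equals $1$, and $|V|^{-n}|N^\perp|=|R|^{-1}$.
\end{proof}

For $q\in V^n$ and $\xi\in\hat V^n$, let
\[K(q,\xi)=\E\,\ee\left(\sum_{i=1}^n\xi_i(q_{\sigma(i)})\right),\]
where $\sigma$ is a uniform permutation of $[n]$. By independence,
\begin{equation}\label{power}
\E\,\ee(\xi\cdot A_nq)=K(q,\xi)^d.
\end{equation}
If we add a constant to all the $q_i$, or to all the $\xi_i$, then $\sum_i\xi_i(q_{\sigma(i)})$ changes by an amount that does not depend on $\sigma$. Hence $|K|$ is invariant under such translations.

\begin{definition}
A \emph{dual pair} $(X,Y)$ consists of a coset $X$ of a subgroup $W\le V$ and a coset $Y$ of $W^\perp$. The \emph{defects} of $(q,\xi)$ with respect to $(X,Y)$ are the positions $j$ of $q$ with $q_j\notin X$, together with the positions $i$ of $\xi$ with $\xi_i\notin Y$. We call $(q,\xi)$ \emph{aligned} if it has no defects with respect to some dual pair.
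\end{definition}

Note that the number of dual pairs depends only on $V$. Both mixing theorems will be derived from the following estimate.

\begin{theorem}\label{key}
For every finite abelian group $V$, we have
\[\sum_{(q,\xi)\text{ not aligned}}|K(q,\xi)|^3=O(n^{-1/2}|V|^n).\]
\end{theorem}

\section{Only the aligned pairs contribute}\label{aligned}

\subsection{The proof of Theorem \ref{key}}

Already the sum of the squares exceeds $|V|^n$ by at most a polynomial factor.

\begin{lemma}\label{parseval}
We have $\sum_{q,\xi}|K(q,\xi)|^2\le(n+1)^{|V|}|V|^n$.
\end{lemma}
\begin{proof}
The function $K(q,\cdot)$ is the Fourier transform of the uniform distribution on the set $S(q)$ of rearrangements of $q$. By Parseval's identity, $\sum_\xi|K(q,\xi)|^2=|V|^n/|S(q)|$. The sum $\sum_q1/|S(q)|$ is the number of distinct sets $S(q)$, which is at most $(n+1)^{|V|}$.
\end{proof}

So the pairs for which $K$ is exponentially small can be discarded. These include all the pairs that are far from being aligned.

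\begin{lemma}\label{far}
For every $0<\varepsilon<1$, there is a $c=c(V,\varepsilon)>0$ with the following property. If $(q,\xi)$ has more than $\varepsilon n$ defects with respect to every dual pair, then $|K(q,\xi)|\le\exp(-cn)$.
\end{lemma}
\begin{proof}
Let $\delta=\varepsilon/(2|V|)$. Call a value of $q$ or of $\xi$ \emph{frequent} if it occurs in that vector at least $\delta n$ times. Both vectors have frequent values, and the other values occupy at most $\varepsilon n$ positions in total. Let $W$ be generated by the differences of the frequent values of $q$, so that these values lie in one coset of $W$. By our assumption, the frequent values of $\xi$ cannot lie in one coset of $W^\perp$. Hence there are frequent values $a,a'$ of $q$ and $\chi,\chi'$ of $\xi$ such that
\[(\chi-\chi')(a-a')\ne0.\]

Let $m=\lceil\delta n/4\rceil$, and fix disjoint pairs $(i_1,j_1),\dots,(i_m,j_m)$ with $\xi_{i_t}=\chi$ and $\xi_{j_t}=\chi'$. The permutation $\sigma$ stays uniform if we exchange $\sigma(i_t)$ and $\sigma(j_t)$ with probability $1/2$, independently for each $t$. Averaging over these exchanges first, we get
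\[|K(q,\xi)|\le\E\prod_{t=1}^m\frac{\left|1+\ee\big((\chi-\chi')(q_{\sigma(i_t)}-q_{\sigma(j_t)})\big)\right|}2.\]
Every factor is at most $1$. If $(q_{\sigma(i_t)},q_{\sigma(j_t)})=(a,a')$, then the $t$th factor is at most $\rho=\cos(\pi/|V|)<1$.

Reveal the pairs $(\sigma(i_t),\sigma(j_t))$ in order. Before step $t$, only $2(t-1)<\delta n/2$ positions of $q$ have been used, so at least $\delta n/2$ copies of each of $a$ and $a'$ remain. Thus the conditional probability of seeing $(a,a')$ is at least $\delta^2/4$. It follows that $|K(q,\xi)|\le(1-(1-\rho)\delta^2/4)^m$.
\end{proof}

The pairs with few defects are handled by a fourth moment. A \emph{unique neighbor} of a vertex set $F$ in a multigraph is a vertex outside $F$ that is joined to $F$ by exactly one edge, counted with multiplicity. The next lemma is proved in Section \ref{bounding}.

\begin{lemma}\label{unique}
Consider the union of four independent uniform perfect matchings between two disjoint sets of size $n$. A fixed set $F$ of $k$ vertices, where $1\le k\le n/2$, has no unique neighbor with probability at most $(40k/n)^{2k}$.
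\end{lemma}

\begin{lemma}\label{near}
There is a $\kappa=\kappa(V)\ge1$ such that for every dual pair $(X,Y)$ and every $1\le k\le n/2$, we have
\[\sum_{(q,\xi)\text{ with exactly }k\text{ defects}}|K(q,\xi)|^3\le(\kappa k/n)^{k/2}|V|^n.\]
\end{lemma}
\begin{proof}
By translation, we may assume that $X=W$ and $Y=W^\perp$. View $\xi_1,\dots,\xi_n$ and $q_1,\dots,q_n$ as labels on the two sides of a bipartite vertex set. Fix the set $F$ of the $k$ defects and the labels on it. There are at most $\binom{2n}k|V|^k\le(6|V|n/k)^k$ ways to do so. The remaining labels range over $W^\perp$ and $W$ respectively, which gives at most $|W^\perp|^n|W|^n=|V|^n$ possibilities. Let $\E'$ denote the average over these possibilities.

Writing $|K|^4=K^2\overline K^2$ with four independent permutations, we have
\[|K(q,\xi)|^4=\E\prod_{ij\text{ is an edge}}\ee(\pm\xi_i(q_j)).\]
Here the expectation is over the random multigraph of Lemma \ref{unique}, and the sign is positive on two of the matchings and negative on the other two. An edge with no endpoint in $F$ gives the factor $1$. So if $v$ is a unique neighbor of $F$, then the product depends on the label of $v$ only through the single edge from $v$ to $F$. The other endpoint of this edge is a defect, so the corresponding factor is a non-trivial character of the group, $W$ or $W^\perp$, over which the label of $v$ ranges. Hence $\E'$ of the product vanishes whenever $F$ has a unique neighbor.

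Lemma \ref{unique} now gives $\E'|K|^4\le(40k/n)^{2k}$, and so $\E'|K|^3\le(40k/n)^{3k/2}$ by H\"older's inequality. The sum in the statement is therefore at most
\[(6|V|n/k)^k\,|V|^n\,(40k/n)^{3k/2},\]
and we can take $\kappa=40^3(6|V|)^2$.
\end{proof}

To prove Theorem \ref{key}, let $\varepsilon=1/(4\kappa)$. A pair that is not aligned either has between $1$ and $\varepsilon n$ defects with respect to some dual pair, or has more than $\varepsilon n$ defects with respect to every dual pair. By Lemma \ref{near}, the pairs of the first kind contribute at most
\[O(|V|^n)\sum_{1\le k\le\varepsilon n}(\kappa k/n)^{k/2}\le O(|V|^n)\sum_{k\ge1}(\kappa k/n)^{1/2}\,2^{-(k-1)}=O(n^{-1/2}|V|^n).\]
By Lemmas \ref{parseval} and \ref{far}, the pairs of the second kind contribute at most
\[\exp(-cn)(n+1)^{|V|}|V|^n.\]
This proves Theorem \ref{key}.\qed

\subsection{The proof of Theorem \ref{mixD}}

Let $q\in\cQ_n$. The set $R(q,d)$ is a coset of the subgroup $R(q,0)$. Suppose that $(q,\xi)$ is aligned, and let $W$ be the subgroup underlying the corresponding dual pair. Since $q_n=0$, we have $V_q\le W$, so all the $\xi_i$ agree on $V_q$. Then $\xi\cdot r=\xi_n(\Sigma(r))=0$ for every $r\in R(q,0)$, that is, $\xi\in R(q,0)^\perp$. By Lemma \ref{inversion} and \eqref{power},
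\[\sum_{q\in\cQ_n}d_\infty(A_nq,R(q,d))\le|V|^{-n}\sum_{(q,\xi)\text{ not aligned}}|K(q,\xi)|^d.\]
As $|K|^d\le|K|^3$, Theorem \ref{key} finishes the proof.\qed

\section{From the mixing property to the sandpile group}\label{sandpile}

This step is the same as in \cite[Section 5]{mesz}. A homomorphism $\Gamma_n\to V$ is given by a vector of $V^{n-1}$ annihilated by $\Delta_n$. Appending a zero to it, we get a $q\in\cQ_n$ such that the first $n-1$ coordinates of $A_nq-dq$ vanish. The last one then vanishes too, because $\Sigma(A_nq-dq)=0$. The image of the homomorphism is $V_q$. Thus
\begin{equation}\label{count}
\E|\Sur(\Gamma_n,V)|=\sum_{q\in\cQ_n,\ V_q=V}\P(A_nq=dq),
\end{equation}
and the same formula holds for $H_n$ with $C_n$ in place of $A_n$.

A proper subgroup has index at least $2$, so all but an $O(2^{-n})$ fraction of the $|V|^{n-1}$ vectors in $\cQ_n$ satisfy $V_q=V$. For these vectors, $dq\in R(q,d)$ and $|R(q,d)|=|V|^{n-1}$. Hence Theorem \ref{mixD} gives Theorem \ref{moments} for $D_n$.

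The passage from moments to probabilities is provided by the following result.

\begin{theorem}[Wood {\cite[Theorem 3.1]{wood2}}, see also {\cite[Theorem 8.3]{wood}}]\label{woodthm}
Let $a$ be a positive integer, and let $(X_n)$ and $(Y_n)$ be two sequences of random finitely generated abelian groups. Assume that for each finite abelian group $V$ with $aV=0$, the moments $\E|\Sur(X_n,V)|$ and $\E|\Sur(Y_n,V)|$ converge to a common limit, which is at most $|\wedge^2V|$. Then for each finite abelian group $G$ with $aG=0$, the probabilities $\P(X_n/aX_n\isom G)$ and $\P(Y_n/aY_n\isom G)$ converge to a common limit.
\end{theorem}

From now on, let $G=\bigoplus_{i=1}^sG_i$ and $a=p_1\cdots p_s|G|$. By the structure theorem for finitely generated abelian groups,
\begin{equation}\label{moda}
\bigoplus_{i=1}^s\Gamma_{n,i}\isom G\quad\text{if and only if}\quad\Gamma_n/a\Gamma_n\isom G.
\end{equation}
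Two cases of Theorem \ref{woodthm} are standard. In the first, $Y_n$ has the Cohen--Lenstra law \cite[Lemma 3.2]{wood2}. In the second, $Y_n$ is the cokernel of a Haar-random symmetric matrix over $\prod_i\Z_{p_i}$; see \cite[Theorems 2 and 11]{cklpw} and \cite[Corollary 9.2]{wood}.

\begin{corr}\label{woodcor}
Let $(X_n)$ be a sequence of random finitely generated abelian groups, and let $V$ range over the finite abelian groups with $aV=0$.
\begin{enumerate}
\item If $\E|\Sur(X_n,V)|\to1$ for all $V$, then $\P(X_n/aX_n\isom G)\to\prod_i\mu_{p_i}(G_i)$.
\item If $\E|\Sur(X_n,V)|\to|\wedge^2V|$ for all $V$, then $\P(X_n/aX_n\isom G)\to\prod_i\mu^S_{p_i}(G_i)$.
\end{enumerate}
\end{corr}

Part (1), together with \eqref{moda}, completes the proof of Theorem \ref{mainD}.

\section{The undirected model: Reduction to permutations}\label{matching}

\subsection{The proof of Theorem \ref{mixU}}

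Let $n=2m$ and $T=V\times\hat V$, so that $|T|^m=|V|^n$. The symmetric pairing
\[B\big((v,\chi),(v',\chi')\big)=\chi(v')+\chi'(v)\]
is perfect, and we use it to identify $T$ with its dual. Let $K_T$ be the function on $T^m\times T^m$ defined as $K$ was, but with $T$ and $m$ in place of $V$ and $n$.

We regard a pair $(q,\xi)$ as the vector $x\in T^n$ with entries $x_i=(q_i,\xi_i)$. Let
\[L(x)=\E\,\ee\left(\sum_{\{i,j\}\in M}B(x_i,x_j)\right),\]
where $M$ is a uniform perfect matching of $[n]$. Then
\begin{equation}\label{powerU}
\E\,\ee(\xi\cdot C_nq)=L(x)^d.
\end{equation}
We can generate $M$ by choosing a uniform $m$-element subset $J\subset[n]$, and then a uniform bijection between $J$ and its complement $J^c$. Writing $x_J\in T^m$ for the restriction of $x$ to $J$, we obtain
\begin{equation}\label{bisect}
L(x)=\E_J\,K_T(x_J,x_{J^c}).
\end{equation}
Call $x$ \emph{isotropic} if $B(x_i-x_n,x_j-x_n)=0$ for all $i,j\in[n]$.

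\begin{lemma}\label{keyU}
We have $\sum_{x\text{ not isotropic}}|L(x)|^3=O(n^{-1/2}|V|^n)$.
\end{lemma}
\begin{proof}
Let $K'$ be equal to $0$ on the aligned pairs of $T^m\times T^m$, and to $|K_T|$ elsewhere. For a dual pair $(X,Y)$ of $T$, let
\[f_{X,Y}(x)=\P_J(x_J\in X^m\text{ and }x_{J^c}\in Y^m).\]
If $X=Y$, then the underlying subgroup satisfies $W=W^\perp$, so every $x\in X^n$ is isotropic. Therefore \eqref{bisect} shows that if $x$ is not isotropic, then
\[|L(x)|\le\E_J\,K'(x_J,x_{J^c})+\sum_{\substack{(X,Y)\text{ dual pair}\\X\ne Y}}f_{X,Y}(x).\]
There are $O(1)$ terms on the right, so it suffices to bound the sum of the cubes of each term over all $x\in T^n$. For the first term, Jensen's inequality and Theorem \ref{key} for the group $T$ give
\[\sum_x\big(\E_J\,K'(x_J,x_{J^c})\big)^3\le\sum_{y,z\in T^m}K'(y,z)^3=O(m^{-1/2}|T|^m).\]

Now let $X\ne Y$. Then $X\cap Y$ is either empty or a coset properly contained in one of $X$ and $Y$. Hence $|X\cap Y|^2\le|X||Y|/2=|T|/2$. Let $J'$ be an independent copy of $J$, and let $t=|J\setminus J'|$. Counting the choices for each entry of $x$, we get
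\[\sum_xf_{X,Y}(x)^3\le\sum_xf_{X,Y}(x)^2=\E\left[|X|^{m-t}|Y|^{m-t}|X\cap Y|^{2t}\right]\le|T|^m\,\E\,2^{-t}.\]
The last expectation is exponentially small, because
\[\E\,2^{-t}=\binom nm^{-1}\sum_{j=0}^m\binom mj^22^{-j}\le\frac{n+1}{2^n}\left(1+2^{-1/2}\right)^n.\qedhere\]
\end{proof}

\begin{lemma}\label{isotropic}
If $q\in\cQ_n$ and $x=(q,\xi)$ is isotropic, then $\xi\in R^S(q,0)^\perp$.
\end{lemma}
\begin{proof}
Let $r\in R^S(q,0)$. Since $\Sigma(r)=0$, subtracting $\xi_n$ from every $\xi_i$ changes neither $\xi\cdot r$ nor the isotropy of $x$. So we may assume that $x_n=0$. Then $\xi_i(q_j)=-\xi_j(q_i)$ for all $i,j$. For $u=\sum_ib_iq_i$ and $v=\sum_jc_jq_j$ with integer coefficients, put
\[\beta(u,v)=\sum_ib_i\xi_i(v)=-\sum_jc_j\xi_j(u).\]
The first expression does not depend on the choice of the $c_j$, and the second does not depend on the choice of the $b_i$. Thus $\beta$ is a well-defined bilinear map on $V_q\times V_q$, and $\beta(u,v)=-\beta(v,u)$. The induced homomorphism on $V_q\otimes V_q$ vanishes on $I_2(V_q)$, and so $\xi\cdot r=\sum_i\beta(q_i,r_i)=0$.
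\end{proof}

The set $R^S(q,d)$ is a coset of $R^S(q,0)$. By Lemma \ref{inversion}, Lemma \ref{isotropic} and \eqref{powerU},
\[\sum_{q\in\cQ_n}d_\infty(C_nq,R^S(q,d))\le|V|^{-n}\sum_{x\text{ not isotropic}}|L(x)|^d.\]
As $|L|^d\le|L|^3$, Theorem \ref{mixU} follows from Lemma \ref{keyU}.\qed

\begin{remark}\label{correction}
In \cite[Theorem 1.6]{mesz}, the tensor condition is imposed in $V\otimes V$ rather than in $V_q\otimes V_q$. The two conditions agree when $V_q=V$, which is the only case that enters the surjective moments. In general, one needs the latter. For example, let $V=\Z/4\Z$. For the $2^{n-1}-1$ vectors $q\in\cQ_n$ with $V_q=2V$, the condition in $V\otimes V$ is vacuous, while $C_nq$ is confined to one half of $R(q,d)$. With that condition, each of these vectors would contribute at least $2^{-(n-1)}$ to the sum.
\end{remark}

\subsection{The proof of Theorem \ref{moments} for $H_n$ and of Equation \eqref{oddlaw}}

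Let $\Lambda=(V\otimes V)/I_2(V)$. The map $\theta:V\to\Lambda$ that sends $v$ to the class of $v\otimes v$ is a homomorphism with cokernel $\wedge^2V$. Its kernel is $2V$. Indeed, $2(v\otimes v)\in I_2(V)$ for every $v$. On the other hand, if $v\notin2V$, then some homomorphism $\lambda:V\to\F_2$ has $\lambda(v)=1$, and $\lambda\otimes\lambda$ vanishes on $I_2(V)$ but not on $v\otimes v$. Consequently,
\[|\Lambda|=2^{\Rank_2(V)}|\wedge^2V|.\]

Let $q\in\cQ_n$ satisfy $V_q=V$. The homomorphism $r\mapsto\sum_iq_i\otimes r_i$ maps $R(q,0)$ onto $V\otimes V$, since $q_n=0$, the entries $q_1,\dots,q_{n-1}$ generate $V$, and $r_1,\dots,r_{n-1}$ are arbitrary. So $|R^S(q,d)|=|V|^{n-1}/|\Lambda|$. Moreover, the class of $\sum_iq_i\otimes dq_i$ in $\Lambda$ is $\theta(d\Sigma(q))$. Hence $dq\in R^S(q,d)$ if and only if $d\Sigma(q)\in2V$. From \eqref{count} and Theorem \ref{mixU}, we get
\[\E|\Sur(\Gamma_n,V)|=|\Lambda|\,\frac{|\{q\in\cQ_n\mid d\Sigma(q)\in2V\}|}{|V|^{n-1}}+O(n^{-1/2}),\]
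where the vectors with $V_q\ne V$ have been absorbed into the error term. The fraction is $1$ for even $d$, and $2^{-\Rank_2(V)}$ for odd $d$. This completes the proof of Theorem \ref{moments}.

If $d$ is odd or $a$ is odd, then the limiting moment is $|\wedge^2V|$ whenever $aV=0$. Thus \eqref{oddlaw} follows from Corollary \ref{woodcor}(2) and \eqref{moda}.\qed

\begin{remark}\label{finite}
If $\Gamma_n$ is infinite, then it has at least $p-1$ surjections onto $\Z/p\Z$. So in both models, Theorem \ref{moments} gives $\limsup_n\P(\Gamma_n\text{ is infinite})\le1/(p-1)$ for every odd prime $p$. Hence this probability tends to $0$.
\end{remark}

\section{The prime $2$ when $d$ is even}\label{even}

In this section, $\Gamma_n$ is the sandpile group of $H_n$ for an even $d$, and $\Gamma_n'$ is the sandpile group of $H_n$ for $d=3$.

The reduction of $\Delta_n$ modulo $2$ is symmetric with zero diagonal, that is, alternating, so its rank is even. Its size $n-1$ is odd. Therefore its corank, which is $\Rank_2(\Gamma_n)$, is odd, as observed in \cite{mesz}. To prove \eqref{evenlaw}, we compare the moments of $\Gamma_n$ and $\Gamma_n'$ one rank at a time. We write $\E[Z;\mathcal{A}]$ for the expectation of $Z$ times the indicator of the event $\mathcal{A}$.

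\begin{lemma}\label{byrank}
For every finite abelian group $V$ and every odd $t\ge1$, the sequences
\[2^{-t}\,\E\big[|\Sur(\Gamma_n,V)|;\Rank_2(\Gamma_n)=t\big]\quad\text{and}\quad\E\big[|\Sur(\Gamma'_n,V)|;\Rank_2(\Gamma'_n)=t\big]\]
converge to a common limit, which is at most $|\wedge^2V|$.
\end{lemma}
\begin{proof}
Let $v=\Rank_2(V)$. We may assume that $t\ge v$, since otherwise both sequences vanish.

Let $\Gamma$ be a finitely generated abelian group, and let $f\in\Sur(\Gamma,V)$. A homomorphism $(f,g_1,\dots,g_k):\Gamma\to V\oplus\F_2^k$ is surjective if and only if no non-trivial linear combination of the $g_i$ vanishes on $\ker f$. This means that the $g_i$ are linearly independent in $\Hom(\Gamma,\F_2)$ modulo the $v$-dimensional subspace of the maps that factor through $f$. Therefore
\begin{equation}\label{extend}
|\Sur(\Gamma,V\oplus\F_2^k)|=2^{kv}\,|\Sur(\Gamma,V)|\,\big|\Sur\big(\F_2^{\Rank_2(\Gamma)-v},\F_2^k\big)\big|.
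\end{equation}
Also, $\wedge^2(V\oplus\F_2^k)\isom\wedge^2V\oplus(V\otimes\F_2^k)\oplus\wedge^2\F_2^k$, so
\begin{equation}\label{wedge}
|\wedge^2(V\oplus\F_2^k)|=2^{kv}\,|\wedge^2V|\,|\wedge^2\F_2^k|.
\end{equation}

For large $n$, define a random $\F_2$-vector space $U_n$ by
\begin{equation}\label{tilt}
\P(\dim U_n=j)=\frac{\E\big[|\Sur(\Gamma_n,V)|;\Rank_2(\Gamma_n)=v+j\big]}{\E|\Sur(\Gamma_n,V)|}\qquad(j\ge0),
\end{equation}
and define $U_n'$ from $\Gamma_n'$ in the same way. By \eqref{extend}, \eqref{wedge} and Theorem \ref{moments},
\[\E|\Sur(U_n,\F_2^k)|=\frac{\E|\Sur(\Gamma_n,V\oplus\F_2^k)|}{2^{kv}\,\E|\Sur(\Gamma_n,V)|}\to2^k|\wedge^2\F_2^k|,\]
and similarly $\E|\Sur(U_n',\F_2^k)|\to|\wedge^2\F_2^k|$.

Now let $u$ be a uniform element of $U_n$. A given surjection $U_n\to\F_2^k$ vanishes at $u$ with probability $2^{-k}$. Hence
\[\E|\Sur(U_n/\langle u\rangle,\F_2^k)|\to|\wedge^2\F_2^k|.\]
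Put $j=t-v$. Theorem \ref{woodthm}, applied with $2$ in place of $a$, shows that the probabilities $\P(\dim U_n/\langle u\rangle=j)$ and $\P(\dim U_n'=j)$ have a common limit $w\le1$.

Since $t+1$ is even, $\dim U_n$ is never equal to $j+1$. So $\dim U_n/\langle u\rangle=j$ happens exactly when $\dim U_n=j$ and $u=0$. It follows that $2^{-j}\P(\dim U_n=j)\to w$. By \eqref{tilt} and Theorem \ref{moments}, both sequences in the statement tend to $w|\wedge^2V|$.
\end{proof}

\begin{proof}[Proof of Equation \eqref{evenlaw}]
Let $t=\Rank_2(G_1)$, which is odd. Toss a coin, independent of $\Gamma_n$, that shows heads with probability $2^{-t}$. Define
\[
X_n=\begin{cases}\Gamma_n&\text{if heads and }\Rank_2(\Gamma_n)=t,\\0&\text{otherwise,}\end{cases}
\qquad
Y_n=\begin{cases}\Gamma_n'&\text{if }\Rank_2(\Gamma_n')=t,\\0&\text{otherwise.}\end{cases}
\]
These sequences satisfy the hypothesis of Theorem \ref{woodthm}. For $V\ne0$ this is Lemma \ref{byrank}, and for $V=0$ both moments are $1$. Since $a$ is even, every group $\Gamma$ with $\Gamma/a\Gamma\isom G$ has $\Rank_2(\Gamma)=t$, and in particular it is non-zero. Thus
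\[\P(X_n/aX_n\isom G)=2^{-t}\,\P(\Gamma_n/a\Gamma_n\isom G),\qquad\P(Y_n/aY_n\isom G)=\P(\Gamma_n'/a\Gamma_n'\isom G).\]
By Theorem \ref{woodthm}, these two probabilities have the same limit. By \eqref{oddlaw} for $d=3$, this limit is $\prod_i\mu^S_{p_i}(G_i)$. In view of \eqref{moda}, this proves \eqref{evenlaw}, and with it Theorem \ref{mainU}.
\end{proof}

\section{Bounding the probability of having no unique neighbor}\label{bounding}

\begin{proof}[Proof of Lemma \ref{unique}]
We reveal the edges that meet $F$ one at a time. In each step, we take the first vertex of $F$ and the first matching whose edge at that vertex is still unknown, and we reveal the other endpoint of this edge. There are at most $4k$ steps. Call a step a \emph{repeat} if the revealed endpoint lies in $F$ or on an edge revealed earlier.

Before any step, fewer than $k$ edges of the current matching are known. So the revealed endpoint is uniform among at least $n-k\ge n/2$ vertices, and at most $5k$ of them would give a repeat. Hence, given the past, each step is a repeat with probability at most $10k/n$.

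Suppose that $F$ has no unique neighbor, and let $\ell$ be the number of edges inside $F$. Each of these edges is revealed in a repeat. The remaining $4k-2\ell$ edges have at most $2k-\ell$ distinct endpoints outside $F$, so they give at least $2k-\ell$ further repeats. Thus there are at least $2k$ repeats. By the union bound, the probability of this is at most
\[\binom{4k}{2k}\left(\frac{10k}n\right)^{2k}\le\left(\frac{40k}n\right)^{2k}.\qedhere\]
\end{proof}

\end{document}
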